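\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hf}{\tfrac{1}{2}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Small moments of Dirichlet $L$-functions]
{A short proof of the lower bound for small moments of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chandee and Li that the $2k$-th moment
of $L(1/2,\chi)$ over the characters modulo a prime $q$ is
$\gg_k\phi(q)(\log q)^{k^2}$ for rational $0<k<1$. The only arithmetic inputs
are orthogonality, the functional equation and Mertens' estimates. A small
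modification covers all real $0<k<1$, with an absolute implied constant.
\end{abstract}

\maketitle

\section{Introduction}

The size of an $L$-function on the critical line is usually measured through
its moments. For the Riemann zeta function, the integral
$\int_0^T|\zeta(\hf+it)|^{2k}\,dt$ is expected to have order $T(\log T)^{k^2}$
for every $k>0$. After work of Ramachandra, a lower bound of this order was
proved by Heath-Brown \cite{HB1} for rational $k$, by Radziwi\l\l\ and
Soundararajan \cite{RaS} for real $k\ge1$, and by Heap and Soundararajan
\cite{HS} for all real $k>0$.

The corresponding quantity for Dirichlet $L$-functions to a prime modulus $q$ is
$$\M_k(q)=\sum_{\chi\ne\chi_0}|L(\hf,\chi)|^{2k}.$$
We take $q$ odd, since the sum is empty for $q=2$. Rudnick and Soundararajan
\cite{RuS} showed that $\M_k(q)\gg_k\phi(q)(\log q)^{k^2}$ for rational
$k\ge1$. Smaller moments are tied to the non-vanishing of $L(\hf,\chi)$, and
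Chandee and Li \cite{CL} reached them by bringing in a mollifier. Our aim is to
give a simple proof of their theorem.

\begin{thm}[Chandee and Li]\label{thm:main}
Let $k\in(0,1)$ be rational. Then for all odd primes $q$,
$$\M_k(q)\gg_k\phi(q)(\log q)^{k^2}.$$
\end{thm}

The proof in \cite{CL} requires a delicate lower bound for a multiple contour
integral containing positive and negative fractional powers of $\zeta$. The
simplest earlier proof known to us is by the method of Heap and Soundararajan
\cite{HS}, carried out for this family by Gao \cite{Gao}, which allows any real
$k>0$. There the primes are cut into blocks along iterated logarithms, and
powers of $L$ are modelled by products of truncated exponentials. One must then
remove the truncations block by block, evaluate a twisted second moment, and
control by high moments the characters for which some block is large. Arguin
and Creighton \cite{AC} have recently given another route, through large
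deviations and the twisted fourth moment. None of these steps occurs below.

A variant of the same proof gives the following.

\begin{thm}\label{thm:real}
There is an absolute constant $c_0>0$ such that
$\M_k(q)\ge c_0\,\phi(q)(\log q)^{k^2}$ for all real $k\in(0,1)$ and all odd
primes $q$.
\end{thm}

\begin{rmk}
This is the uniformity discussed in Remark 1 of \cite{CL}. Letting $k\to0$
recovers the theorem of Balasubramanian and Murty \cite{BM} that
$L(\hf,\chi)\ne0$ for a positive proportion of $\chi$. It is remarked in
\cite{HS} and \cite{AC} that the methods there can also be adapted to keep the
constant bounded away from $0$ as $k\to0$.
\end{rmk}

We use Dirichlet polynomials with fractional divisor coefficients, as in
\cite{CL}, and we arrange H\"older's inequality as in \cite{HS}. The
simplification comes from two choices. First, the cutoff in the mollifier equals
$1$ on the whole range that the first moment can see. That moment is then a sum
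of non-negative terms. Second, every cutoff, including the one in the
approximate functional equation, is smooth on the scale of $\log n/\log q$. Each
polynomial is then an average of Euler products, and both of the upper bounds
that we need follow from the triangle inequality.

The device of expanding such a cutoff by Fourier inversion is borrowed from
sieve theory; see Green and Tao \cite[Appendix D]{GT} and Polymath
\cite[\S4]{Poly}. Our kernel $G$ in \S\ref{sec:upper} resembles a weight of
Heath-Brown \cite{HB2}. A flat logarithmic cutoff also appears, alongside the
polynomials of \cite{HS}, in Thakur's work \cite{Th} on moments averaged near
the central point.

Theorem \ref{thm:main} is proved in \S\S\ref{sec:outline}--\ref{sec:upper}.
The last section is needed only for Theorem \ref{thm:real}.

\section{Outline of the proof}\label{sec:outline}

Throughout, $0<k<1$, and implied constants are absolute unless a subscript says
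otherwise. We assume that $q$ is large; the remaining primes are covered by
Remark \ref{rmk:small}. Write $L=L(\hf,\chi)$, and let $\E$ denote the average
over the $\phi(q)/2$ odd characters modulo $q$, all of which are primitive. For
$q\nmid b$, orthogonality gives
\begin{equation}\label{eq:orth}
\E\,\chi(a)\overline{\chi}(b)=\one_{a\equiv b\ (q)}-\one_{a\equiv-b\ (q)}.
\end{equation}
In particular, for any arithmetic function $f$,
\begin{equation}\label{eq:norm}
\E\,\Big|\sum_{n<q/2}\frac{f(n)\chi(n)}{\sqrt n}\Big|^2
=\sum_{n<q/2}\frac{|f(n)|^2}{n}=:\|f\|^2.
\end{equation}

Let $d_\alpha(n)$ be the $n$-th Dirichlet coefficient of $\zeta^\alpha$. It is
multiplicative, with $d_\alpha(p^j)=\prod_{0\le i<j}\frac{\alpha+i}{1+i}$.
Writing $*$ for Dirichlet convolution and $\Omega(n)$ for the number of prime
factors of $n$ with multiplicity, we have
\begin{equation}\label{eq:d}
d_\alpha*d_\beta=d_{\alpha+\beta},\qquad
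|d_\alpha|\le d_\beta\ \text{ if }|\alpha|\le\beta,\qquad
k^{\Omega(n)}\le d_k(n)\le1.
\end{equation}

Fix a smooth function $W:\mathbb{R}\to[0,1]$ which equals $1$ on $[-1,1]$ and
vanishes outside $[-2,2]$. Put $x=q^{1/30}$, and define the mollifier
$$M=\sum_{n\le x^2}\frac{m(n)\chi(n)}{\sqrt n},\qquad
m(n)=d_{k-1}(n)\,W\Big(\frac{\log n}{\log x}\Big).$$
When $k=r/s$ with positive integers $r<s$, define also
$$P=\sum_{n\le x^{1/s}}\frac{\rho(n)\chi(n)}{\sqrt n},\qquad
\rho(n)=d_{1/s}(n)\,W\Big(\frac{2s\log n}{\log x}\Big).$$
Thus $M$ imitates $L^{k-1}$ and $P$ imitates $L^{1/s}$, so that each of $LM$,
$P^r$ and $MP^s$ imitates $L^k$. Let
$$S_1=\E\,LM\overline{P}^{\,r},\qquad S_2=\E\,|LM|^2,\qquad S_3=\E\,|MP^s|^2.$$
Since $|LMP^r|=|L|^k\,|LM|^{1-k}\,|MP^s|^k$, H\"older's inequality with
exponents $2$, $\frac2{1-k}$, $\frac2k$ gives
\begin{equation}\label{eq:holder}
|S_1|^2\le\big(\E\,|L|^{2k}\big)\,S_2^{1-k}\,S_3^{k}.
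\end{equation}

\begin{prop}\label{prop:lower}
We have $|S_1|\gg_s(\log q)^{k^2}$.
\end{prop}

\begin{prop}\label{prop:upper}
We have $S_2\ll(\log q)^{k^2}$ for all real $k\in(0,1)$, and
$S_3\ll_s(\log q)^{k^2}$ for $k=r/s$.
\end{prop}

Inserting these bounds in \eqref{eq:holder} gives
$\E\,|L|^{2k}\gg_k(\log q)^{k^2}$. As $\M_k(q)\ge\hf\phi(q)\,\E\,|L|^{2k}$,
Theorem \ref{thm:main} follows. We prove the two propositions in
\S\ref{sec:lower} and \S\ref{sec:upper}.

\section{The lower bound for $S_1$}\label{sec:lower}

\begin{lemma}\label{lem:first}
Let $A=\sum_{b\le x}c(b)\chi(b)/\sqrt b$, where $0\le c(b)\le1$. Then
$$\E\,LM\overline A=\sum_{b\le x}\frac{c(b)d_k(b)}{b}+O(q^{-2/5}).$$
\end{lemma}

\begin{proof}
Let $1\le a,b<q/2$. The Dirichlet series for $L(\hf,\chi)$ converges, so by
\eqref{eq:orth},
$$\E\,L\chi(a)\overline\chi(b)
=\sum_{n\ge1}\frac{\one_{an\equiv b\ (q)}-\one_{an\equiv-b\ (q)}}{\sqrt n}.$$
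The non-zero terms come from two distinct residue classes, so they alternate in
sign and decrease in size. If $a\mid b$, the first of them is $n=b/a$. Every
other one has $an\ge q-b>q/2$. Hence
\begin{equation}\label{eq:twist}
\Big|\E\,L\chi(a)\overline\chi(b)-\one_{a\mid b}\sqrt{a/b}\,\Big|\le\sqrt{2a/q}.
\end{equation}
Multiplying by $m(a)c(b)/\sqrt{ab}$ and summing, and using $|m(a)|\le1$, we get
$$\E\,LM\overline A=\sum_{b\le x}\frac{c(b)}{b}\sum_{a\mid b}m(a)+O(x^3q^{-1/2}).$$
In the inner sum $a\le x$, so $m(a)=d_{k-1}(a)$ and the sum is exactly $d_k(b)$.
\end{proof}

\begin{rmk}\label{rmk:small}
The bound \eqref{eq:twist} holds for every odd prime $q$, and with $a=b=1$ it
gives $|\E\,L|\ge1-\sqrt{2/3}>1/6$. So $\M_k(q)\ge1/36$ always, which proves
both theorems for bounded $q$.
\end{rmk}

We also need a standard estimate.

\begin{lemma}\label{lem:sum}
For $0<\kappa\le1$ and $y\ge1$ we have
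$\sum_{n\le y}\kappa^{\Omega(n)}/n\gg(\log y)^\kappa$.
\end{lemma}

\begin{proof}
We may assume $y\ge2$. We have $1=\kappa^\Omega*h$, where $h$ is multiplicative
and $h(p^j)=1-\kappa\ge0$ for $j\ge1$. Therefore
$$\log y\le\sum_{n\le y}\frac1n
\le\Big(\sum_{n\le y}\frac{\kappa^{\Omega(n)}}{n}\Big)
\prod_{p\le y}\Big(1+\frac{1-\kappa}{p-1}\Big),$$
and the product is $\ll(\log y)^{1-\kappa}$ by Mertens' estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $A=P^r$. Its coefficients $c(b)$ vanish for $b>x$, lie between $0$ and
$d_k(b)$, and equal $d_k(b)$ for $b\le x^{1/(2s)}$. By \eqref{eq:d} and Lemma
\ref{lem:sum} with $\kappa=k^2$, the main term in Lemma \ref{lem:first} is at
least
\[\sum_{b\le x^{1/(2s)}}\frac{k^{2\Omega(b)}}{b}\gg_s(\log q)^{k^2}.\qedhere\]
\end{proof}

\section{The upper bounds for $S_2$ and $S_3$}\label{sec:upper}

Both bounds come from the following lemma.

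\begin{lemma}\label{lem:key}
Let $\alpha_1,\dots,\alpha_\ell$ be real numbers with $\sum_j\alpha_j=k$ and
$\sum_j|\alpha_j|\le2$. Suppose that
\begin{equation}\label{eq:shape}
f_j(n)=d_{\alpha_j}(n)\int n^{-w/\log x}\,d\nu_j(w),
\end{equation}
where each $\nu_j$ is a finite complex measure on the half-plane $\Re w\ge0$.
Then, with an absolute implied constant,
$$\|f_1*\dots*f_\ell\|\ll(\log q)^{k^2/2}
\int\Big(1+\sum_j|w_j|^2\Big)\,d|\nu_1|(w_1)\cdots d|\nu_\ell|(w_\ell).$$
\end{lemma}

\begin{proof}
The function $f_1*\dots*f_\ell$ is the integral, against
$d\nu_1(w_1)\cdots d\nu_\ell(w_\ell)$, of the multiplicative function
$$g(n)=\sum_{n_1\cdots n_\ell=n}\ \prod_j d_{\alpha_j}(n_j)\,n_j^{-w_j/\log x}.$$
By the triangle inequality for $\|\cdot\|$, it suffices to show that
$\|g\|^2\ll T^4(\log q)^{k^2}$, where $T=\max(1,|w_1|,\dots,|w_\ell|)$.

By \eqref{eq:d} we have $|g(p^i)|\le d_2(p^i)=i+1$, so
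$$\|g\|^2\le\prod_{p\le q}\Big(1+\frac{|g(p)|^2}{p}+O\Big(\frac1{p^2}\Big)\Big)
\ll\exp\Big(\sum_{p\le q}\frac{|g(p)|^2}{p}\Big).$$
Now $g(p)=\sum_j\alpha_jp^{-w_j/\log x}$, and $|e^{-z}-1|\le|z|$ for
$\Re z\ge0$. Since $|g(p)|+k\le3$, we get
$$|g(p)|^2\le k^2+3|g(p)-k|\le k^2+\frac{6T\log p}{\log x}.$$
We use this for $p\le x^{1/T}$, and $|g(p)|^2\le4$ for larger $p$. Mertens'
estimates then give
\begin{align*}
\sum_{p\le q}\frac{|g(p)|^2}{p}
&\le\sum_{p\le q}\frac{k^2}{p}+\frac{6T}{\log x}\sum_{p\le x^{1/T}}\frac{\log p}{p}
+\sum_{x^{1/T}<p\le q}\frac4p\\
&\le k^2\log\log q+4\log T+O(1).
\end{align*}
(This remains true if $x^{1/T}<2$, since then $\log\log q\le\log T+O(1)$.) The
lemma follows.
\end{proof}

\subsection{The bound for $S_3$}
Let $\widehat W(t)=\frac1{2\pi}\int W(u)e^{iut}\,du$, which decays rapidly. By
Fourier inversion, for $\lambda>0$,
\begin{equation}\label{eq:fourier}
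W\Big(\frac{\lambda\log n}{\log x}\Big)
=\int_{-\infty}^{\infty}n^{-i\lambda t/\log x}\,\widehat W(t)\,dt.
\end{equation}
So $m$ and $\rho$ have the form \eqref{eq:shape}, and $\int(1+|w|^2)\,d|\nu|$ is
$O(1)$ for $m$ and $O_s(1)$ for $\rho$. The polynomial $MP^s$ has length at most
$x^3<q/2$. By \eqref{eq:norm} and Lemma \ref{lem:key} with the exponents
$k-1,\frac1s,\dots,\frac1s$,
$$S_3=\|m*\rho*\dots*\rho\|^2\ll_s(\log q)^{k^2}.$$

\subsection{The bound for $S_2$}
Put
$$\gamma(z)=\Big(\frac q\pi\Big)^{z/2}\,\frac{\Gamma(\frac34+\frac z2)}{\Gamma(\frac34)},
\qquad G(z)=\Big(\frac{\sinh(z\log x)}{z\log x}\Big)^3.$$
For odd primitive $\chi$, the function $\xi(z,\chi)=\gamma(z)L(\hf+z,\chi)$ is
entire and bounded in vertical strips, and satisfies the functional equation
$\xi(z,\chi)=\varepsilon_\chi\xi(-z,\overline\chi)$ with $|\varepsilon_\chi|=1$
(see \cite[\S10.1]{MV}). Consider
$$D(\chi)=\frac1{2\pi i}\int_{(3)}\xi(z,\chi)G(z)\frac{dz}{z}
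=\sum_{n\ge1}\frac{V(n)\chi(n)}{\sqrt n},$$
where, for any $\delta>0$,
$$V(n)=\frac1{2\pi i}\int_{(\delta)}n^{-z}\gamma(z)G(z)\frac{dz}{z}.$$
The function $G$ is entire and even, with $G(0)=1$. Moving the line in
$D(\chi)$ to $\Re z=-3$ and applying the functional equation gives
$L=D(\chi)+\varepsilon_\chi D(\overline\chi)$. As $V$ is real, we conclude that
$|L|\le2|D(\chi)|$.

We have $\gamma(z)\ll q^{\Re z/2}$ for $0\le\Re z\le3$. Taking $\delta=3$ gives
$V(n)\ll q^{3/2}x^9n^{-3}=q^{9/5}n^{-3}$. In the product
$$D(\chi)M=\sum_{a\le x^2}\sum_{n\ge1}\frac{m(a)V(n)\chi(an)}{\sqrt{an}},$$
the terms with $an>q/2$ have $n>q^{4/5}$, so they contribute
$\ll xq^{-1/5}\ll1$. Hence by \eqref{eq:norm},
$$S_2\ll\|V*m\|^2+1.$$

Now take $\delta=1/\log x$ and substitute $z=w/\log x$. On the line $\Re w=1$,
both $\gamma(w/\log x)$ and $\sinh w$ are $O(1)$. Thus $V$ has the form
\eqref{eq:shape} with exponent $1$, for a measure on this line satisfying
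$d|\nu|\ll|w|^{-4}|dw|$. In particular $\int(1+|w|^2)\,d|\nu|\ll1$. Lemma
\ref{lem:key} with the exponents $1$ and $k-1$ gives
$\|V*m\|^2\ll(\log q)^{k^2}$. This completes the proof of Proposition
\ref{prop:upper}, and of Theorem \ref{thm:main}. \qed

\section{Modifications for real $k$}\label{sec:real}

We now prove Theorem \ref{thm:real}. The three lemmas and the bound for $S_2$
are already uniform in $k$, so only $P$ has to be changed. Following an idea of
Radziwi\l\l\ and Soundararajan \cite{RaS}, we split the exponent into unit
fractions. For fixed $q$, both sides of the desired inequality are continuous in
$k\in(0,1)$. We may therefore assume that $k=\sum_{s\in\Ss}1/s$ for a finite set
$\Ss\subset\{2,4,8,\dots\}$. Note that $\prod_{s\in\Ss}s^{1/s}\le4$.

We use the cutoff
$$U(u)=\int W(v)W(v-4u)\,dv\Big/\int W(v)^2\,dv.$$
It is smooth and supported in $[-1,1]$, with $0\le U\le U(0)=1$, so
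$U(u)\ge1-C|u|$ for an absolute constant $C\ge1$. Moreover $\widehat U(t)$ is a
positive multiple of $|\widehat W(t/4)|^2$, so $\widehat U(t)\,dt$ is a
probability measure. Define
$$\rho_s(n)=d_{1/s}(n)\,U\Big(\frac{s\log n}{\log x}\Big),\qquad
P_s=\sum_{n\le x^{1/s}}\frac{\rho_s(n)\chi(n)}{\sqrt n},\qquad
A=\prod_{s\in\Ss}P_s.$$
Since $|LMA|=|L|^k|LM|^{1-k}\prod_s|MP_s^s|^{1/s}$, H\"older's inequality gives
\begin{equation}\label{eq:holder2}
|\E\,LM\overline A|^2\le\big(\E\,|L|^{2k}\big)\,S_2^{1-k}
\prod_{s\in\Ss}\big(\E\,|MP_s^s|^2\big)^{1/s}.
\end{equation}

By \eqref{eq:fourier} with $U$ in place of $W$, the function $\rho_s$ has the
form \eqref{eq:shape} for a probability measure with $\int|w|^2\,d\nu\ll s^2$.
For $m$ and $s$ copies of $\rho_s$, the integral in Lemma \ref{lem:key} is
therefore $O(s^3)$. As $MP_s^s$ has length at most $x^3$, we obtain
$\E\,|MP_s^s|^2\ll s^6(\log q)^{k^2}$. So the product in \eqref{eq:holder2} is
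$\ll(\log q)^{k^3}$.

The coefficients $c(b)$ of $A$ vanish for $b>x$ and lie between $0$ and
$d_k(b)$, so Lemma \ref{lem:first} applies. By \eqref{eq:d}, its main term is at
least
$$\sum_b\frac{c(b)k^{\Omega(b)}}{b}=\prod_{s\in\Ss}\sigma_s,
\qquad\text{where}\quad\sigma_s=\sum_n\frac{\rho_s(n)k^{\Omega(n)}}{n}.$$
If $n_1\cdots n_s=n\le x^{1/(2Cs)}$, then
$$\prod_{i=1}^sU\Big(\frac{s\log n_i}{\log x}\Big)
\ge\prod_{i=1}^s\Big(1-\frac{Cs\log n_i}{\log x}\Big)
\ge1-\frac{Cs\log n}{\log x}\ge\frac12.$$
The $s$-fold convolution of $d_{1/s}$ is identically $1$. Expanding the $s$-th
power and applying Lemma \ref{lem:sum}, we find that
$$\sigma_s^s\ge\frac12\sum_{n\le x^{1/(2Cs)}}\frac{k^{\Omega(n)}}{n}
\gg\frac{(\log q)^k}{s}.$$
Hence $\prod_s\sigma_s\gg(\log q)^{k^2}$, and so
$|\E\,LM\overline A|\gg(\log q)^{k^2}$ once $q$ exceeds an absolute constant.
Now \eqref{eq:holder2} gives
$$\E\,|L|^{2k}\gg(\log q)^{2k^2-k^2(1-k)-k^3}=(\log q)^{k^2},$$
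with an absolute implied constant. Together with Remark \ref{rmk:small}, this
proves Theorem \ref{thm:real}. \qed

\end{document}
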